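\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Moduli problems and perfect complexes on ind-Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A vector bundle of finite rank on $\mathbf P^\infty$ splits. This is the Babylonian tower theorem of Barth, Van de Ven, Tyurin and Sato \cite{BV}, \cite{T}, \cite{Sa1}. Penkov and Tikhomirov \cite{PT1} asked for its analogue on an arbitrary \emph{ind-Grassmannian} $\bX$, the direct limit of a chain of embeddings
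\begin{equation}\label{chain}
X_1\stackrel{\phi_1}{\longrightarrow}X_2\stackrel{\phi_2}{\longrightarrow}\cdots,\qquad X_m=G(k_m;n_m).
\end{equation}
If almost all $\phi_m$ have degree 1, then $\bX$ is called \emph{linear}. It is then isomorphic either to some $\bG(k;\infty)$ or to the limit $\bG(\infty;\infty)$ of standard extensions with $k_m,\,n_m-k_m\to\infty$, see \cite[\S3]{PT1}, \cite{PT3}. Otherwise $\bX$ is called \emph{twisted}. Bundles on linear ind-Grassmannians are described in \cite{Sa2}, \cite{DP}, \cite{PT1}. Rank 2 bundles on twisted ones are trivial by \cite{PT1}, and higher rank is the subject of \cite{PT2}.

A bundle of rank $r$ is a morphism to the stack $BGL(r)$. We show that the tower theorem does not depend on this choice of target: it holds for every algebraic stack with affine diagonal, and so for families of varieties, of sheaves, of algebras, and so on. Such families can be far from trivial. Call an affine $GL(k)$-scheme $W=\Spec A$ of finite type a \emph{$GL(k)$-cone} if the grading of $A$ by the center of $GL(k)$ is nonnegative and $A_0=\CC$. The tautological bundle $\bS$ on $\bG(k;\infty)$ has an associated fibration $W(\bS)$ with fiber $W$, and any equivariant family over $W$ can be pulled back along a section of $W(\bS)$. For $k=1$ this means substituting homogeneous forms for the parameters of a weighted homogeneous deformation. Our first result says that there are no other families.

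\begin{theorem}\label{mainA}
Let $\YY$ be an algebraic stack, locally of finite type over $\CC$ and with affine diagonal, and let $f:\bX\to\YY$ be a morphism from an ind-Grassmannian.
\begin{itemize}
\item[(i)] If $\bX=\bG(k;\infty)$, then $f$ is isomorphic to a composition
$$\bX\stackrel{s}{\longrightarrow}[W/GL(k)]\longrightarrow\YY,$$
where $W$ is a $GL(k)$-cone and $s$ is given by a section of $W(\bS)$.
\item[(ii)] If $\bX=\bG(\infty;\infty)$ and $\YY$ is of finite type, the same holds with $GL(1)$ in place of $GL(k)$ and $\OO_{\bX}(-1)$ in place of $\bS$.
\item[(iii)] If $\bX$ is twisted, then $f$ factors through $B\Aut(\xi)$ for a single point $\xi\in\YY(\CC)$.
\end{itemize}
\end{theorem}

The stack $\YY$ need not be a global quotient. In (i) and (iii) it need not be quasi-compact either, so the boundedness of the family is part of the conclusion. The second result is the corresponding statement for derived categories.

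\begin{theorem}\label{mainB}
Let $\bE$ be a perfect complex of bounded amplitude on an ind-Grassmannian $\bX$.
\begin{itemize}
\item[(i)] If $\bX=\bG(k;\infty)$, then $\bE$ is isomorphic to a finite complex, of the same amplitude, whose terms are associated with $\bS$ and finite-dimensional representations of $GL(k)$.
\item[(ii)] If $\bX=\bG(\infty;\infty)$ and the Betti numbers of the fibers of $\bE$ are bounded, then $\bE$ is isomorphic to a finite complex, of the same amplitude, of finite direct sums of line bundles.
\item[(iii)] If $\bX$ is twisted, then all cohomology sheaves of $\bE$ are locally free.
\end{itemize}
\end{theorem}

In the linear case both theorems follow from an effective statement about a single Grassmannian, Theorem \ref{finite}. Its first part is a Hartogs theorem: once $n$ exceeds an explicit bound, a family over the variety of $n\times k$ matrices of rank $k$, modulo $GL(k)$, extends over all matrices. For projective spaces the bound is optimal up to an additive constant. In the twisted case the main point is a gap in the possible degrees of Schubert classes, Proposition \ref{gap}.

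The closest earlier results concern particular kinds of objects over projective spaces or local rings. Principal bundles are treated in \cite{BCT}, stably extendable bundles in \cite{C}, and subvarieties with small singular locus in \cite{ESS}. Flenner \cite{Fl} proved tower theorems on punctured spectra by deformation theory. The idea of cutting out a subvariety along which a deformation becomes trivial, used in Proposition \ref{trivial}, is taken from Coand\u a and Trautmann \cite{CT}. Lefschetz theorems for maps to Deligne--Mumford stacks are proved in \cite{L}. We rely on the Tannaka duality of Hall and Rydh \cite{HR} and on the slice theorem of Alper, Hall and Rydh \cite{AHR}.

Two limitations should be stated. The bound in Theorem \ref{finite} depends on the restriction of the family to a small Grassmannian and not only on $\YY$, so we do not settle Hartshorne's conjecture on bundles of small rank. Also, Theorem \ref{mainA}(iii) reduces all moduli problems on a twisted ind-Grassmannian to principal bundles, but it does not classify the latter.

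\section{Notation and Conventions}

We work over $\CC$. The letter $\YY$ always denotes an algebraic stack, locally of finite type and with affine diagonal. No $\phi_m$ in (\ref{chain}) is an isomorphism, and $\deg\phi_m$ is defined by $\phi_m^*\OO(1)\simeq\OO(\deg\phi_m)$. A morphism $f:\bX\to\YY$ is a sequence of morphisms $f_m:X_m\to\YY$ with isomorphisms $f_{m+1}\phi_m\simeq f_m$.

Inverse images and restrictions of complexes are derived. A perfect complex has \emph{amplitude} $[a,b]$ if it is locally isomorphic to a complex of vector bundles placed in degrees $a,\dots,b$. Its \emph{Betti numbers} at a point are the dimensions of the cohomology spaces of its fiber. A perfect complex $\bE$ of bounded amplitude on $\bX$ is a sequence of perfect complexes $E_m$ on $X_m$, all of one amplitude, with isomorphisms $\phi_m^*E_{m+1}\simeq E_m$ in the derived category. After a shift we may take the amplitude to be $[-w,0]$.

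Set $K=\CC^k$, $G=GL(K)$, $M_n=\Hom(K,\CC^n)$ and $R_n=\CC[M_n]$. Let $U_n\subset M_n$ be the set of injective maps. Its complement has codimension $n-k+1$, and $G(k;n)=U_n/G$ is open in the stack $[M_n/G]$. Every $G$-module is graded by the center of $G$, with $K$ in degree 1. On $R_n$ this is the usual grading. For a $G$-module $V$ we write $V(S)$ for the associated bundle on $G(k;n)$. The Schur powers of $K$ and of the tautological bundle $S$ are $K^\lambda$ and $S^\lambda$, where $\lambda$ is a partition with at most $k$ parts.

For $n>k$ we have $H^0(\OO_{U_n})=R_n$ and
\begin{equation}\label{vanU}
H^q(\OO_{U_n})=0\quad\text{for }0<q<n-k .
\end{equation}
Since $H^q(V(S))=(H^q(\OO_{U_n})\otimes V)^G$, it follows that on $G(k;n)$
\begin{equation}\label{van}
\begin{aligned}
H^q(V(S)(a))&=0&&\text{for }0<q<n-k,\\
H^0(V(S)(a))&=0&&\text{if $V$ lies in degrees}>ka .
\end{aligned}
\end{equation}

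On a quasi-projective scheme with an ample line bundle $\OO(1)$, a complex with coherent cohomology in degrees $\le w$ has a resolution in degrees $\le w$ by finite sums of line bundles $\OO(a)$. Dualizing, we see that a perfect complex of amplitude $[-w,b]$ is represented by a possibly infinite complex of such sums in degrees $\ge-w$. We call it a \emph{right resolution}. It is locally homotopy equivalent to a finite complex of vector bundles, so it can be restricted and tensored term by term.

We use the following results on stacks.

\smallskip
(A) \cite[Theorem 1.5]{O}. Let $T\subset T'$ be a square-zero extension of schemes with ideal $I$, and let $g:T\to\YY$. Denote by $L_g$ the inverse image of the cotangent complex of $\YY$. It has coherent cohomology in degrees $\le1$. The obstruction to extending $g$ to $T'$ lies in $\Ext^1(L_g,I)$. If it vanishes, the isomorphism classes of extensions form a torsor under $\Ext^0(L_g,I)$. These structures are functorial in $T\subset T'$.

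\smallskip
(B) \cite[Theorem 1.3]{AHR}, \cite[Theorem 1.1]{HR}. Let $W$ be a $G$-cone and $W_j$ the infinitesimal neighborhoods of its vertex. Restriction is an equivalence between morphisms $[W/G]\to\YY$ and compatible systems of morphisms $[W_j/G]\to\YY$. (The references assume $\YY$ noetherian. This is harmless, because every orbit closure in $W$ contains the vertex.)

\smallskip
(C) \cite[Theorem 1.1]{AHR}. Let $\xi\in\YY(\CC)$ and let $H\subset\Aut(\xi)$ be a reductive subgroup. There are an affine $H$-scheme $\Spec D$ of finite type with a fixed point, and a smooth affine morphism $[\Spec D/H]\to\YY$ which sends the fixed point to $\xi$ and induces the inclusion $H\subset\Aut(\xi)$.

\smallskip
(D) \cite[Theorem 1.2]{HR}. For a projective variety $X$, the stack $\underline{\Hom}(X,\YY)$ is algebraic and locally of finite type.

\section{The finite-dimensional case}

Fix $w\ge0$ and $m\ge k+w+2$. We treat two situations in parallel. In the first, $w=0$, we are given $f_0:G(k;m)\to\YY$, and we put
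$$\Theta^\lambda=\Ext^0(L_{f_0},S^\lambda).$$
In the second, we are given a perfect complex $E_0$ of amplitude $[-w,0]$ on $G(k;m)$, and we put
$$\Theta^\lambda=\Ext^1(E_0,E_0\otimes S^\lambda).$$
In both situations we set
$$\delta=\sum_{|\lambda|>0}\dim\Theta^\lambda\cdot\dim K^\lambda .$$
This number is finite. Indeed, $\Theta^\lambda$ is the hypercohomology in degree 0 of $Q\otimes S^\lambda$, where $Q$ is a complex of finite sums of line bundles in degrees $\ge-w-1$, independent of $\lambda$. By (\ref{van}), $\Theta^\lambda$ is a subquotient of $H^0(Q^0\otimes S^\lambda)$, which vanishes for $|\lambda|\gg0$.

\begin{theorem}\label{finite}
Let $n\ge m+k+\delta$, and embed $G(k;m)$ in $G(k;n)$ by means of $\CC^m\subset\CC^n$.
\begin{itemize}
\item[(a)] Any morphism $f:G(k;n)\to\YY$ which restricts to $f_0$ extends to a morphism $[M_n/G]\to\YY$. The extension is unique up to a unique isomorphism.
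\item[(b)] Any perfect complex $E$ of amplitude $[-w,0]$ on $G(k;n)$ which restricts to $E_0$ is isomorphic to a complex
$$V^{-w}(S)\to\dots\to V^0(S).$$
The dimensions of the $G$-modules $V^i$ are the Betti numbers of $E$ at some point of $G(k;n)$.
\end{itemize}
\end{theorem}

The proof takes up the rest of this section.

\begin{lemma}\label{hartogs}
Let $T$ be a scheme of finite type satisfying Serre's condition $S_2$, and let $T'\subset T$ be open with complement of codimension at least 2. Then the restriction functor $\YY(T)\to\YY(T')$ is fully faithful. If $G$ acts on $T$ and preserves $T'$, a morphism $[T'/G]\to\YY$ extends to $[T/G]$ as soon as the induced morphism $T'\to\YY$ extends to $T$.
\end{lemma}

\begin{proof}
The scheme of isomorphisms between two objects of $\YY(T)$ is affine over $T$, and the direct image of $\OO_{T'}$ is $\OO_T$. Hence each of its sections over $T'$ extends uniquely. Applying this to $G\times T$ we extend the descent datum, and applying it to $G\times G\times T$ we obtain the cocycle condition.
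\end{proof}

Write $M_n=M_m\times M_{n-m}$ and $B=R_{n-m}$. For a quotient $C$ of $B$ by a proper $G$-stable ideal, put
$$T_C=(U_m\times\Spec C)/G .$$
The projection $p:T_C\to G(k;m)$ is affine, and $p_*\OO_{T_C}=\bigoplus_jC_j(S)$. The scheme $T_B$ is open in $G(k;n)$, with complement of codimension $m-k+1\ge3$. Let $T_{C,j}\subset T_C$ be the subscheme defined by $C_{>j}$. Thus $T_{C,0}=G(k;m)$, and $T_{C,j-1}\subset T_{C,j}$ is a square-zero extension whose ideal is the $\OO_{G(k;m)}$-module $C_j(S)$.

\begin{lemma}\label{lefschetz}
\begin{itemize}
\item[(a)] For $g,g':T_C\to\YY$, every compatible system of isomorphisms between their restrictions to the schemes $T_{C,j}$ comes from an isomorphism $g\simeq g'$.
\item[(b)] If two perfect complexes $E,E'$ of amplitude $[-w,0]$ on $T_C$ are isomorphic on each $T_{C,j}$, then they are isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We claim that for every quasi-coherent sheaf $\mathcal F$ on $T_C$ the map
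$$\Hom(\mathcal F,\OO_{T_C})\to\varprojlim_j\Hom(\mathcal F,\OO_{T_{C,j}})$$
is bijective. For $\mathcal F=p^*\OO(-a)$ this holds because $H^0(C_j(S)(a))=0$ for $j>ka$. Any $\mathcal F$ has a presentation by direct sums of such sheaves, and both sides turn direct sums into products and cokernels into kernels. The claim follows.

The scheme of isomorphisms between $g$ and $g'$ is the spectrum of an $\OO_{T_C}$-algebra $\mathcal A$. By the claim, the given system comes from a linear map $\mathcal A\to\OO_{T_C}$. Injectivity for $\mathcal F=\mathcal A\otimes\mathcal A$ and $\mathcal F=\OO_{T_C}$ shows that this map is a homomorphism of algebras.

(b) Let $Q$ be a right resolution of $E^\vee\otimes E'$ in degrees $\ge-w$. The hypercohomology of $Q\otimes C_{>j}(S)$ in degrees $\le1$ involves only finitely many terms of $Q$, and only sheaf cohomology in degrees $\le w+1$. By (\ref{van}) it vanishes for $j\gg0$. For such $j$, restriction to $T_{C,j}$ is bijective on $\Hom(E,E')$. The same is true for the pairs $(E',E)$, $(E,E)$ and $(E',E')$. So an isomorphism on $T_{C,j}$ and its inverse lift to mutually inverse morphisms.
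\end{proof}

We keep the letters $f$ and $E$ for the inverse images on $U_n$ of the objects in Theorem \ref{finite}.

\begin{proposition}\label{trivial}
Under the assumptions of Theorem \ref{finite}, there is a point $y\in U_{n-m}$ such that the restrictions of $f$ (respectively, of $E$) to $U_m\times\{y\}$ and to $U_m\times\{0\}$ are isomorphic.
\end{proposition}

\begin{proof}
We construct $G$-stable ideals $0=J^0\subset J^1\subset\cdots$ of $B$, with $J^j$ obtained from $J^{j-1}$ by adding generators of degree $j$, together with compatible isomorphisms $\theta_j:f_0p\simeq f$ (respectively, $p^*E_0\simeq E$) on $T_{B/J^j,\,j}$. The isomorphism $\theta_0$ is given.

Suppose that $J^{j-1}$ and $\theta_{j-1}$ have been found, and put $C=B/J^{j-1}$. There is a class whose vanishing allows $\theta_{j-1}$ to be extended to $T_{C,j}$. For morphisms it is the difference of two extensions, which by (A) lies in $\Ext^0(L_{f_0},C_j(S))$. For complexes it is the image of $\theta_{j-1}$ in $\Ext^1(E_0,E_0\otimes C_j(S))$ under the connecting homomorphism. Any extension of $\theta_{j-1}$ is again an isomorphism. In both cases the class is an element of
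$$\bigoplus_{|\lambda|=j}\Theta^\lambda\otimes\Hom_G(K^\lambda,C_j).$$
Write it as $\sum t_\alpha\otimes h_\alpha$, where the $t_\alpha$ run over bases of the spaces $\Theta^\lambda$. Lift each $h_\alpha$ to a $G$-homomorphism into $B_j$, and let $J^j$ be generated by $J^{j-1}$ and the images of these lifts. By functoriality the class vanishes over $B/J^j$. As $T_{B/J^j,\,j-1}=T_{C,j-1}$, we obtain $\theta_j$.

At step $j$ we have added at most $\sum_{|\lambda|=j}\dim\Theta^\lambda\dim K^\lambda$ generators. Hence $J=\bigcup J^j$ is generated by at most $\delta$ forms of positive degree. By Lemma \ref{lefschetz}, $f\simeq f_0p$ (respectively, $E\simeq p^*E_0$) on $T_{B/J}$. The zero set of $J$ has codimension at most $\delta$ in $M_{n-m}$, while the complement of $U_{n-m}$ has codimension $n-m-k+1>\delta$. So $J$ has a zero $y\in U_{n-m}$, and this point is as required.
\end{proof}

Since $y$ is injective, the whole of $M_m\times\{y\}$ lies in $U_n$. This is what produces the extension.

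\begin{proof}[Proof of Theorem \ref{finite}(a)]
Uniqueness follows from Lemma \ref{hartogs}. By Proposition \ref{trivial}, the restriction of $f$ to $M_m\times\{y\}$ is a morphism $g_0:M_m\to\YY$ which extends $f_{|U_m\times\{0\}}$.

Put $M^{(j)}=M_m\times\Spec(B/B_{>j})$ and $U^{(j)}=U_m\times\Spec(B/B_{>j})$. We construct compatible morphisms $g_j:M^{(j)}\to\YY$ extending $f_{|U^{(j)}}$. The dual of $L_{g_0}$ is a complex of free $R_m$-modules in degrees $\ge-1$. The complement of $U_m$ has codimension at least 3, so the local cohomology of this complex along it vanishes in degrees $\le1$. Therefore the restriction map
$$\Ext^i_{M_m}(L_{g_0},\OO\otimes B_j)\to\Ext^i_{U_m}(L_{g_0},\OO\otimes B_j)$$
is surjective for $i=0$ and injective for $i=1$. The obstruction to extending $g_{j-1}$ to $M^{(j)}$ vanishes over $U_m$, where $f$ is an extension. By injectivity it vanishes. By surjectivity we can alter an extension so that it agrees with $f$ over $U^{(j)}$. This gives $g_j$.

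By Lemma \ref{hartogs}, the $g_j$ descend to compatible morphisms $[M^{(j)}/G]\to\YY$. The scheme $M^{(j)}$ contains the $j$-th infinitesimal neighborhood of $0\in M_n$, so (B) yields a morphism $\bar f:[M_n/G]\to\YY$. Applying (B) to the cones $M^{(j)}$, we get compatible isomorphisms between the restrictions of $\bar f$ and the $g_j$. Thus $\bar f$ and $f$ are compatibly isomorphic on all $T_{B,j}$. They are isomorphic on $T_B$ by Lemma \ref{lefschetz}(a), and on $G(k;n)$ by Lemma \ref{hartogs}.
\end{proof}

Note that $\bar f(0)\simeq f(0,y)$, so the fiber over the vertex is a member of the original family.

\begin{proof}[Proof of Theorem \ref{finite}(b)]
By (\ref{vanU}), for any complex $\Phi$ of finitely generated projective $R_m$-modules in degrees $\ge-w$,
\begin{equation}\label{compare}
H^i(\Phi)\to\mathbb H^i(U_m,\Phi)\quad\text{is bijective for }i\le1 .
\end{equation}
Let $\Phi$ be such a complex, in degrees $[-w,0]$, representing $E_{|M_m\times\{y\}}$. By Proposition \ref{trivial} it represents $E_0$ on $U_m$.

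Pull back a right resolution of $E$ to $U_n$ and take global sections. We get a $G$-equivariant complex $F$ of finitely generated free $R_n$-modules in degrees $\ge-w$. Let $z_1,\dots,z_\nu$ be linear coordinates on $M_{n-m}$, and put $F_s=F/(z_{s+1},\dots,z_\nu)F$. The complex $F_0$ also represents $E_0$ on $U_m$. Applying (\ref{compare}) to $\Phi$ and to $F_0$, we find
$$H^1(F_0)=0,\qquad\tau_{\le0}F_0\simeq\Phi .$$
Consider the exact sequences
$$0\to F_s\stackrel{z_s}{\longrightarrow}F_s\to F_{s-1}\to0 .$$
If $H^1(F_{s-1})=0$, then $z_s$ acts surjectively on the finitely generated graded module $H^1(F_s)$, which is therefore zero. So $H^1(F_s)=0$ for all $s$, and the sequences remain exact after the truncation $\tau_{\le0}$. For $P=\tau_{\le0}F$ this gives
$$P\otimes^L_{R_n}R_m\simeq\Phi .$$
The minimal equivariant free resolution of $P$ has terms $R_n\otimes V^i$, where
$$V^i=H^i(P\otimes^L_{R_n}\CC)\simeq H^i(\Phi\otimes_{R_m}\CC)$$
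as vector spaces. These are the cohomology spaces of the fiber of $E$ at $(0,y)$. In particular they vanish outside $[-w,0]$. Finally, $P$ represents $\tau_{\le0}E=E$ on $G(k;n)$.
\end{proof}

For $k=1$ and $m=3$, part (a) requires $n\ge\delta+4$. The identity map of $\PP^{n-1}$ does not extend over the vertex, and for it $\delta=h^0(T_{\PP^{n-1}}(-1)_{|\PP^2})=n$. So the assumption cannot be weakened to $n\ge\delta$.

\section{The linear case}

We first describe morphisms from chains of cones.

\begin{lemma}\label{lift}
Let $\Spec A'\subset\Spec A$ be an equivariant closed embedding of $G$-cones, and let $\mathcal Z\to[\Spec A/G]$ be smooth and affine. Then every section of $\mathcal Z$ over $[\Spec A'/G]$ extends to $[\Spec A/G]$.
\end{lemma}

\begin{proof}
We have $\mathcal Z=[\Spec D/G]$ for a smooth $A$-algebra $D$, and we must lift an equivariant homomorphism of $A$-algebras $D\to A'$ to $A$. Write $D=P/\mathfrak a$ with $P=A\otimes\Sym V$ for a finite-dimensional $G$-module $V$. By smoothness the map $\mathfrak a/\mathfrak a^2\to\Omega_{P/A}\otimes D$ has a left inverse. Since $G$ is reductive, the left inverse can be chosen equivariant. It defines an equivariant section $D\to P/\mathfrak a^2$ of $A$-algebras. Equivariant maps from $V$ lift along equivariant surjections, so equivariant homomorphisms from $D$ lift along equivariant square-zero extensions.

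Let $I=\ker(A\to A')$. We lift successively to the algebras $A/I_{>j}$, starting from $A/I_{>0}=A'$. The lifts preserve the grading and stabilize in each degree, so they define a homomorphism $D\to A$.
\end{proof}

\begin{proposition}\label{cones}
Let $C_1\subset C_2\subset\cdots$ be equivariant closed embeddings of $G$-cones, and let $g_m:[C_m/G]\to\YY$ be compatible morphisms. Let $\xi$ be the image of the vertex, and let $H$ be the image of the induced homomorphism $\rho:G\to\Aut(\xi)$. Then there are a $G$-cone $W$ on which $G$ acts through $H$, a morphism $u:[W/H]\to\YY$, and compatible equivariant morphisms $s_m:C_m\to W$, such that the $g_m$ are compatibly isomorphic to the morphisms $us_m$.
\end{proposition}

\begin{proof}
Choose $[\Spec D/H]\to\YY$ as in (C), and let $G$ act on $\Spec D$ through $\rho$. The morphism $[\Spec D/G]\to[\Spec D/H]\times BG$ is a base change of the diagonal of $BH$. Hence
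$$[\Spec D/G]\to\YY\times BG$$
is smooth and affine. Pull it back to $[C_m/G]$ by $g_m$ and the structure map to $BG$. The fixed point of $\Spec D$ gives a section over the vertex, and by Lemma \ref{lift} this section extends successively over all $[C_m/G]$. In other words, we obtain compatible equivariant morphisms $s_m:C_m\to\Spec D$ which induce the $g_m$.

Let $W\subset\Spec D$ be defined by the intersection of the kernels of the homomorphisms $s_m^*$. A function of negative degree on $W$ pulls back to zero on each $C_m$. A function of degree zero pulls back to a constant independent of $m$. Hence $W$ is a $G$-cone.
\end{proof}

In the proofs below we use the following observation. Each member $X_m$ of the chain defining $\bG(\infty;\infty)$ lies in a copy of $\bG(k_m;\infty)$ inside $\bG(\infty;\infty)$. Indeed, the standard extension $X_m\to X_{m'}$ adds a fixed subspace, and we take in each $X_{m'}$ the points containing this subspace.

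\begin{proof}[Proof of Theorem \ref{mainA}(i),(ii)]
(i) Apply Theorem \ref{finite}(a) with $f_0=f_{|G(k;k+2)}$. For $n\gg0$ the restriction of $f$ to $G(k;n)$ extends to $[M_n/G]$, and by uniqueness the extensions are compatible. Now apply Proposition \ref{cones} to the cones $M_n$. Equivariant morphisms $M_n\to W$ define sections of $W(S)$, so (i) follows.

(ii) Since $\YY$ is of finite type, the dimensions of its automorphism groups are bounded by some number $r$. Take $m$ with $k_m^2-1>r$, and write $k=k_m$, $n=n_m$. By the observation above and the proof of (i), $f_m$ extends to $[M_n/G]$. It is thus induced by an equivariant morphism $s:M_n\to W$ and a morphism $[W/H]\to\YY$ as in Proposition \ref{cones}. The group $SL(k)$ is almost simple and has dimension greater than $r$, so it lies in the kernel of $\rho$. Consequently $\rho$ factors through the determinant, and $s$ factors through
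$$C_m=\Spec R_n^{SL(k)},$$
which is the affine cone over $X_m$ in the Pl\"ucker embedding. Hence $f_m$ extends to $[C_m/GL(1)]$. The cones $C_m$ are normal, so these extensions are compatible by Lemma \ref{hartogs}. It remains to apply Proposition \ref{cones} to the $GL(1)$-cones $C_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(i),(ii)]
Call a complex $V^{-w}(S)\to\dots\to V^0(S)$ on $G(k;n)$ \emph{minimal} if the differential of the corresponding complex of $R_n$-modules vanishes at the origin. The complexes constructed in the proof of Theorem \ref{finite}(b) are minimal. For $n\ge k+w+2$, apply (\ref{compare}) on $U_n$ to the complex of homomorphisms between two minimal complexes, and take $G$-invariants. We see that morphisms in the derived category of $G(k;n)$ are the same as homotopy classes of maps of complexes. A homotopy equivalence of minimal complexes is an isomorphism. So every isomorphism in the derived category between minimal complexes is induced by an isomorphism of complexes.

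(i) For $n\gg0$, Theorem \ref{finite}(b) represents $\bE_{|G(k;n)}$ by a minimal complex $F_n$. The restriction of $F_{n+1}$ to $G(k;n)$ is minimal, so the structure isomorphism of $\bE$ is induced by an isomorphism of this restriction with $F_n$. Its components are equivariant matrices over $R_n$, invertible at the origin. Lift them equivariantly to $R_{n+1}$. The lifts are invertible, and after transporting the differential of $F_{n+1}$ by them, $F_{n+1}$ restricts to $F_n$ exactly. The $F_n$ then form the required complex on $\bG(k;\infty)$.

(ii) Let $r$ bound the sum of the Betti numbers of $\bE$. Take $m$ with $k_m>r$ and $n_m-k_m\ge w+2$. By the observation above and Theorem \ref{finite}(b), $E_m$ is represented by a minimal complex with $\sum\dim V^i\le r$. The group $SL(k_m)$ has no nontrivial representation of dimension at most $r$, so the terms are sums of line bundles. For such complexes minimality means that all nonzero entries of the differentials have positive degree, and this is preserved by $\phi_m^*$. The restriction maps $H^0(\OO_{X_{m+1}}(a))\to H^0(\OO_{X_m}(a))$ are surjective, so we can finish as in (i).
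\end{proof}

Let us see how the classical statements are recovered. Let $\YY=BH$ for an affine algebraic group $H$. On $[M_n/G]$, the isomorphisms between the extended $H$-bundle and the bundle pulled back from the vertex form a smooth affine stack with a section over the vertex. By Lemma \ref{lift}, every principal $H$-bundle on $\bG(k;\infty)$ is therefore induced from $\bS$ by a homomorphism $GL(k)\to H$. In the same way, every principal $H$-bundle on $\bG(\infty;\infty)$ is induced from $\OO(-1)$ by a cocharacter. For $H=GL(r)$ these are the theorems of \cite{BV}, \cite{T}, \cite{Sa1}, \cite{Sa2} and \cite{DP} on linear ind-Grassmannians.

\section{Auxiliary results}

Under an embedding of large degree a Schubert class may pull back to zero. We show that otherwise its degree is large. For a partition $\mu$, let $\sigma_\mu$ be the Schubert class of codimension $|\mu|$ on $G(k;n)$.

Suppose $\mu\ne0$. Let $b_1<\dots<b_t$ be the indices $b$ with $\mu_b>\mu_{b+1}$, and let $F_1\subset\dots\subset F_t\subset\CC^n$ be subspaces with $\dim F_i=n-k+b_i-\mu_{b_i}$. Put $b_0=0$ and $F_0=0$. The class $\sigma_\mu$ is represented by
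$$\Omega=\{V\in G(k;n)\ |\ \dim(V\cap F_i)\ge b_i\text{ for all }i\}.$$
Let $\Omega^\circ\subset\Omega$ be the open set where all these inequalities are equalities. It is an orbit of the stabilizer of the flag, hence smooth. Let $N$ be its normal bundle.

\begin{lemma}\label{normal}
The set $\Omega\smallsetminus\Omega^\circ$ has codimension at least 2 in $\Omega$, and the line bundle $(\det N)(-1)$ on $\Omega^\circ$ is globally generated.
\end{lemma}

\begin{proof}
A Schubert cell in $\Omega$ on which $\dim(V\cap F_i)>b_i$ corresponds to a partition $\nu\supset\mu$ with $\nu_{b_i+1}\ge\mu_{b_i}+1\ge\mu_{b_i+1}+2$. This proves the first statement.

On $\Omega^\circ$ the spaces $V_i=V\cap F_i$ form vector bundles. The tangent space to $\Omega^\circ$ consists of the maps $h:V\to\CC^n/V$ with $h(V_i)\subset(V+F_i)/V$ for all $i$. So $N$ has a filtration with quotients
$$(V_i/V_{i-1})^\vee\otimes\CC^n/(V+F_i),\qquad i=1,\dots,t.$$
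Put $\mathcal A_i=\det(V_i/V_{i-1})^\vee$ and $\mathcal B_i=\det(\CC^n/(V+F_i))$. Both line bundles are globally generated, the first because $V_i/V_{i-1}$ is a subbundle of the trivial bundle $F_i/F_{i-1}$. We have
$$\det N=\bigotimes_i\mathcal A_i^{\mu_{b_i}}\otimes\mathcal B_i^{\,b_i-b_{i-1}},\qquad\OO(1)\simeq\mathcal A_1\otimes\mathcal B_1 .$$
All exponents are positive, and the second statement follows.
\end{proof}

\begin{proposition}\label{gap}
Let $Y$ be a smooth projective variety of dimension $c\ge1$ with a very ample line bundle $\OO_Y(1)$, and let $\omega_Y(d_0)$ be globally generated. Let $\psi:Y\to G(k;n)$ be a morphism with $\psi^*\OO(1)\simeq\OO_Y(d)$, and let $|\mu|=c$. Then either $\deg\psi^*\sigma_\mu=0$ or
$$\deg\psi^*\sigma_\mu\ge d-d_0+2 .$$
\end{proposition}

\begin{proof}
The argument is of Cayley--Bacharach type. Let $X^\circ$ be the complement of $\Omega\smallsetminus\Omega^\circ$ in $G(k;n)$. The removed set has codimension at least $c+2$, and $\OO(-1)$ has no cohomology on $G(k;n)$. Therefore
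\begin{equation}\label{Hc}
H^c(X^\circ,\OO(-1))=0 .
\end{equation}
Choose the flag to be general. By Kleiman's theorem \cite{Kl}, $\psi(Y)\subset X^\circ$ and $\psi$ is transversal to $\Omega^\circ$. So $Z=\psi^{-1}(\Omega^\circ)$ consists of $\deg\psi^*\sigma_\mu$ reduced points. Assume $Z\ne\emptyset$. By Lemma \ref{normal} there is an element
$$e\in H^0(\Omega^\circ,(\det N)(-1))=\Ext^c_{X^\circ}(\OO_{\Omega^\circ},\OO(-1))$$
which is nonzero at some point of $\psi(Z)$. By transversality $\psi^*\OO_{\Omega^\circ}=\OO_Z$ in the derived category, and $\psi^*e$ is a nonzero element of $\Ext^c_Y(\OO_Z,\OO_Y(-d))$. By (\ref{Hc}) it maps to zero in $H^c(\OO_Y(-d))$. By Serre duality, the restriction map
$$H^0(\omega_Y(d))\to H^0(\omega_Y(d)_{|Z})$$
is not surjective. On the other hand, this map is surjective whenever $Z$ has at most $d-d_0+1$ points, as one sees by multiplying sections of $\omega_Y(d_0)$ by products of linear forms.
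\end{proof}

\section{The twisted case}

In this section $\bX$ is twisted. For $l<m$ let $\iota_{l,m}:X_l\to X_m$ be the composition of the embeddings (\ref{chain}). For fixed $l$ its degree tends to infinity with $m$. By the \emph{total degree} of a closed subset of $X_l$ we mean the sum of the Pl\"ucker degrees of its irreducible components.

\begin{proposition}\label{empty}
Let $D_m\subsetneq X_m$ be closed subsets with $\phi_m^{-1}(D_{m+1})=D_m$. Assume that:
\begin{itemize}
\item[(a)] for each point $x\in\bigcup D_m$, the codimension of $D_m$ in $X_m$ at $x$ is bounded independently of $m$;
\item[(b)] for each $l$ there is a number $b$ such that, for all $m>l$ and general $g\in GL(n_m)$, the set $(g\iota_{l,m})^{-1}(D_m)$ has total degree at most $b$.
\end{itemize}
Then all $D_m$ are empty.
\end{proposition}

\begin{proof}
Suppose that $x\in\bigcup D_m$. Since the $X_m$ are smooth, the codimension of $D_m$ at $x$ does not decrease with $m$. By (a) it has a constant value $c\ge1$ for all $m\ge l$, for some $l$. Fix a smooth linear section $Y\subset X_l$ of dimension $c$, and a number $d_0$ as in Proposition \ref{gap}.

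Let $m>l$, write $\iota=\iota_{l,m}$, and let $D'$ be a component of $D_m$ of codimension $c$ through $x$. The set
$$\{(g,z)\in GL(n_m)\times X_l\ |\ g\iota(z)\in D'\}$$
has pure codimension $c$. Its fiber over $g=1$ is contained in $D_l$, and so has codimension $c$ in $X_l$ at $x$. Hence this set dominates $GL(n_m)$, that is, $Z_g=(g\iota)^{-1}(D')$ is nonempty for general $g$.

By Kleiman's theorem, for general $g$ the scheme $Z_g$ is generically reduced, has pure codimension $c$, and represents $\iota^*[D']$. The preimage of the intersection of $D'$ with the other components of $D_m$ has codimension greater than $c$. So the components of $Z_g$ are components of $(g\iota)^{-1}(D_m)$, and (b) gives
$$0<\deg\iota^*[D']\le b .$$
The class $[D']$ is a combination of Schubert classes with nonnegative integer coefficients, and all $\iota^*\sigma_\mu$ have nonnegative degree. Therefore $0<\deg\iota^*\sigma_\mu\le b$ for some $\mu$ with $|\mu|=c$. Proposition \ref{gap}, applied to $\iota_{|Y}$, yields $\deg\iota_{l,m}\le b+d_0-2$. This is false for $m\gg0$.
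\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(iii)]
Let $\eta_m\in|\YY|$ be the image of the generic point of $X_m$. Then $\eta_{m+1}$ specializes to $\eta_m$, so all $\eta_m$ lie in one open substack of finite type. Such a substack has finite Krull dimension, and the sequence stabilizes. We discard finitely many $X_m$ and replace $\YY$ by the reduced closure of the stable point. Then $\YY$ is integral and all $f_m$ are dominant.

By generic flatness of the inertia, $\YY$ has a dense open substack $\YY^\circ$ which is a gerbe over an affine variety \cite[Tag 06RC]{St}. Let $\mathcal D$ be its reduced complement, and put $D_m=f_m^{-1}(\mathcal D)\subsetneq X_m$. We check the conditions of Proposition \ref{empty}.

If the ideal of $\mathcal D$ is generated by $e$ elements in a smooth chart at $f(x)$, then $D_m$ has codimension at most $e$ at $x$. This is (a).

For (b), use (D) to choose an open substack $\mathcal H\subset\underline{\Hom}(X_l,\YY)$ of finite type containing $f_l$. The subschemes $h^{-1}(\mathcal D)\subset X_l$ with $h\in\mathcal H(\CC)$ are the fibers of a family over a scheme of finite type, so their total degrees are bounded. For each $m$, the assignment $g\mapsto f_m\,g\,\iota_{l,m}$ is a morphism $GL(n_m)\to\underline{\Hom}(X_l,\YY)$ which sends $1$ to $f_l$. It therefore sends a general $g$ into $\mathcal H$. This proves (b).

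Thus $f$ maps $\bX$ into $\YY^\circ$. The induced morphism from $\bX$ to the affine base of the gerbe is constant. So $f$ factors through a gerbe over $\Spec\CC$, which is $B\Aut(\xi)$ for its unique point $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(iii)]
By semicontinuity, the Betti numbers of $E_m$ at the generic point of $X_m$ do not increase with $m$. We may assume that they are constant. Let $D_m\subsetneq X_m$ be the set where some Betti number exceeds its generic value. This is also the set where some cohomology sheaf of $E_m$ is not locally free, and $\phi_m^{-1}(D_{m+1})=D_m$. Again we check the conditions of Proposition \ref{empty}.

Near a point $x$, the complex $E_m$ is represented by a complex of free modules whose ranks are the Betti numbers at $x$. These ranks are independent of $m$. The set $D_m$ is the union of the loci where one of the differentials has rank below its generic rank. Each of these loci is defined by a bounded number of minors, and (a) follows.

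For (b), put $E_g=(g\iota_{l,m})^*E_m$ and embed $X_l$ in its Pl\"ucker space $\PP^N$. By semicontinuity, for general $g$,
$$\dim\mathbb H^i(E_g(-j))\le\dim\mathbb H^i(E_l(-j))\qquad\text{for all $i$ and }0\le j\le N .$$
By Beilinson's theorem \cite{Be}, the direct image of $E_g$ on $\PP^N$ is represented by a complex whose $i$-th term is
$$\bigoplus_j\mathbb H^{i+j}(E_g(-j))\otimes\Omega^j_{\PP^N}(j).$$
There are finitely many possibilities for these terms, independently of $m$, and the differentials vary in finite-dimensional spaces. By generic flatness and noetherian induction, the cohomology sheaves of the $E_g$ form a bounded family. So the sets where they fail to be locally free on $X_l$ have bounded total degree. The union of these sets is $(g\iota_{l,m})^{-1}(D_m)$, which proves (b). Hence all $D_m$ are empty.
\end{proof}

We end with two consequences and an example. Pairs consisting of a projective scheme and an ample line bundle form an algebraic stack, locally of finite type \cite[Tag 0D4X]{St}. Its diagonal is affine: locally on the base, the scheme of isomorphisms of two families is closed in the scheme of linear isomorphisms between the direct images of two consecutive high powers of the line bundles. This stack is not quasi-compact. Theorem \ref{mainA}, together with the remark after the proof of Theorem \ref{finite}(a), gives the following.

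\begin{corollary}
Every flat family of polarized projective schemes over $\bG(k;\infty)$ has a member with an action of $GL(k)$, such that the family is induced from an equivariant deformation of this member over a $GL(k)$-cone. Over a twisted ind-Grassmannian, every such family is \'etale locally trivial on each $X_m$.
\end{corollary}

Next, let $Z_m\subset X_m$ be nonempty locally Cohen--Macaulay subschemes, all of the same pure codimension $c>0$, with $\phi_m^{-1}(Z_{m+1})=Z_m$. The local equations of $X_m$ form a regular sequence on $Z_{m+1}$, so the sheaves $\OO_{Z_m}$ form a perfect complex $\OO_{\mathbf Z}$ of amplitude $[-c,0]$. Theorem \ref{mainB} applies to it.

\begin{corollary}
On $\bG(k;\infty)$ the sheaf $\OO_{\mathbf Z}$ has a resolution of length $c$ by bundles associated with finite-dimensional representations of $GL(k)$. On a twisted ind-Grassmannian no such system of subschemes exists.
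\end{corollary}

Finally, the bound on Betti numbers in Theorem \ref{mainB}(ii) cannot be dropped. Consider the standard extensions $G(k;2k)\to G(k+1;2k+2)$, $V\mapsto V\oplus\CC e_{k+1}$, where $\CC^{2k}$ has basis $e_{\pm1},\dots,e_{\pm k}$. The projections $S\to\langle e_1,\dots,e_k\rangle\otimes\OO$ form a perfect complex of amplitude $[-1,0]$ on $\bG(\infty;\infty)$. Its Betti numbers are unbounded, so it is not isomorphic to any finite complex of vector bundles of finite rank.

\end{document}
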